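\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Br}{Br}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}[1]{\mathcal{F}({#1})}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\duality}[1]{\left\langle{#1}\right\rangle}
\newcommand{\cl}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{TA}{Theorem~\ref{th:almost}}
\newtheorem*{TB}{Theorem~\ref{th:isometric}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Embedding Lipschitz-free spaces into $\ell_1$ by rounding]{Embedding Lipschitz-free spaces into $\ell_1$\\ by rounding heights}
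\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aliaga, Petitjean and Proch\'azka proved that the complete separable metric spaces whose Lipschitz-free space embeds almost isometrically into $\ell_1$ are those that lie in an $\RR$-tree as sets of length measure zero. We give a short proof in which the embedding is written down in one step, after rounding the distances to the root. Separability is not needed if $\ell_1$ is replaced by $\ell_1(\Gamma)$. The same tools yield their characterization of isometric embeddability.
\end{abstract}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 46B25, 51F30}
\keywords{almost isometric embedding, length measure, Lipschitz-free space, $\RR$-tree}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem that describes which Lipschitz-free spaces are almost isometric to subspaces of $\ell_1$. We first recall the objects involved. Let $(M,d)$ be a metric space with a base point $0$. The Lipschitz functions $f\colon M\to\RR$ with $f(0)=0$, normed by their Lipschitz constant, form a Banach space $\Lip_0(M)$. The evaluations $\delta(x)\colon f\mapsto f(x)$ generate a closed subspace $\F M$ of $\Lip_0(M)^*$, the \emph{Lipschitz-free space} over $M$. Our reference for these spaces is \cite{Weaver}.

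By a theorem of Godard \cite{Godard}, the subsets of $\RR$-trees are the only metric spaces whose free space is isometric to a subspace of an $L_1$ space. He also showed that $\F M$ is isometric to some $\ell_1(\Gamma)$ when $M$ is closed in the tree, contains its branching points, and is \emph{negligible}, meaning that its length measure $\lambda(M)$ vanishes. Dalet, Kaufmann and Proch\'azka \cite{DKP} proved the converse, and embedded $\F M$ isometrically into $\ell_1$ for every compact negligible $M$.

Without compactness, the set $\Br(M)$ of branching points of the tree spanned by $M$ may be dense in a segment even though $M$ is countable. Aliaga, Petitjean and Proch\'azka showed that this costs only an arbitrarily small distortion. Their result \cite[Theorem 1.2]{APP} is the separable case of the following one.

\begin{theorem}\label{th:almost}
For a complete metric space $M$, these conditions are equivalent:
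\begin{enumerate}[leftmargin=1cm,label={\upshape(\roman*)}]
\item for each $\varepsilon>0$, some $\ell_1(\Gamma)$ contains a $(1+\varepsilon)$-isomorphic copy of $\F M$,
\item $M$ is a negligible subset of an $\RR$-tree.
\end{enumerate}
When $M$ is separable, one may replace $\ell_1(\Gamma)$ by $\ell_1$ in {\upshape(i)}.
\end{theorem}

They also determined when the distortion can be avoided \cite[Theorem 1.1]{APP}. We recover that result as well.

\begin{theorem}\label{th:isometric}
For a complete metric space $M$, these conditions are equivalent:
\begin{enumerate}[leftmargin=1cm,label={\upshape(\roman*)}]
\item some $\ell_1(\Gamma)$ contains a linearly isometric copy of $\F M$,
\item $M$ lies in an $\RR$-tree, and both $M$ and $\cl{\Br(M)}$ are negligible.
\end{enumerate}
\end{theorem}

The main difficulty is the implication (ii)$\Rightarrow$(i) of Theorem~\ref{th:almost}. In \cite[Section 3]{APP} it is handled by detaching branches of the tree, lengthening them and attaching them at new points. This is done for three successively more general kinds of segments, and then repeated along a dense sequence in $M$. The measure and the branching points of the limit have to be controlled before Godard's theorem can be applied. We know of no other proof, and of no earlier statement of the nonseparable case. For instance, the recent application to the quantitative Schur property by C\'uth and Kalenda \cite{CK} quotes the separable theorem from \cite{APP}.

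We leave the tree as it is. We round down the distance from each point $t$ to the root, with an error of at most $\varepsilon\, d(t,M)$. The rounded points form a set $D$, and we send $x\in M$ to the family of lengths of the gaps that $D$ leaves in $[0,x]$. The upper estimate for this map is the triangle inequality, and the lower estimate is the fundamental theorem of calculus. Nothing is iterated, which is why separability plays no role. The whole argument consists of Lemmas~\ref{lm:rounding} and~\ref{lm:gaps}, and can be read right after the preliminaries. For the converse, a scalar inequality replaces the ultraproducts and the appeal to Godard's characterization in \cite{APP}.

Several ingredients come from earlier work. The use of gaps as coordinates, together with formula \eqref{eq:ftc}, is taken from Godard \cite[Theorem 3.2]{Godard}, whose set contains all branching points. Our observation is that it suffices to have a point of the set slightly below each of them. The idea of moving branching points by a small multiple of their distance to $M$ is already in \cite{APP}, and this choice of scale is that of a Whitney decomposition. C\'uth and Doucha \cite{CD} rounded distances to powers of $2$ in their study of free spaces over ultrametric spaces, and cutting at equally spaced heights is a usual way to discretize an $\RR$-tree, see e.g.\ \cite[Section 4]{Kerr}.

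\subsection{Preliminaries}

All Banach spaces are real. For $\varepsilon\geq0$, an \emph{$\varepsilon$-embedding} of $\F M$ will mean a linear map $S\colon\F M\to\ell_1(\Gamma)$, for some set $\Gamma$, such that
\[
\norm{\mu}\leq\norm{S\mu}\leq(1+\varepsilon)\norm{\mu}\qquad\text{for all }\mu\in\F M.
\]
Its \emph{coordinates} are the functions $f_\gamma(x)=(S\delta(x))_\gamma$ on $M$.

An \emph{$\RR$-tree} is a metric space in which any two distinct points $x,y$ are the ends of exactly one arc $[x,y]$, and this arc is isometric to a real interval. We call these arcs \emph{segments}, and put $[x,x]=\set{x}$. A metric space embeds isometrically into an $\RR$-tree exactly when it satisfies the \emph{four point condition}
\begin{equation}\label{eq:4pc}
d(x,y)+d(z,w)\leq\max\set{d(x,z)+d(y,w),\ d(x,w)+d(y,z)}
\end{equation}
for all $x,y,z,w$; see \cite[Theorem 3.38]{Evans}.

When $M$ lies in an $\RR$-tree, we always work in the subtree
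\[
T=\conv(M)=\bigcup_{x\in M}[0,x].
\]
If $M$ is complete then it is closed in $T$. A subset of $T$ is \emph{negligible} if it meets every segment in a Lebesgue null set. It is enough to test the segments $[0,x]$ with $x\in M$, since any segment is covered by two of them.

The \emph{height} of $t\in T$ is $h(t)=d(0,t)$. We write $s\preccurlyeq t$ when $s\in[0,t]$, and $s\prec t$ when also $s\neq t$. The point $s\wedge t$ is defined by $[0,s]\cap[0,t]=[0,s\wedge t]$. It belongs to $[s,t]$, and
\begin{equation}\label{eq:meet}
d(s,t)=h(s)+h(t)-2h(s\wedge t).
\end{equation}
The set $\Br(M)$ consists of the points whose removal splits $T$ into three or more components. We have
\begin{equation}\label{eq:br}
\Br(M)\subset\set{y\wedge z:y,z\in M}\subset M\cup\Br(M).
\end{equation}
Indeed, if $b\in\Br(M)$ then two components of $T\setminus\set{b}$ miss $0$. Each contains a point of $M$, and $b$ is the meet of these two points. Conversely, if $y\wedge z$ is none of $0,y,z$, then it separates these three points from each other.

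Besides the above, we use only the following textbook results.

\begin{fact}[see \cite{Weaver}]\label{f:ext}
A real-valued Lipschitz function on a subset of a metric space extends to the whole space with the same Lipschitz constant. If $X$ is a Banach space and $\Phi\colon M\to X$ is $L$-Lipschitz with $\Phi(0)=0$, then there is an operator $S\colon\F M\to X$ with $S\circ\delta=\Phi$ and $\norm S\leq L$.
\end{fact}

\begin{fact}\label{f:KR}
For all $x,y,z,w\in M$, the norm of $\delta(x)+\delta(y)-\delta(z)-\delta(w)$ is
\[
\min\set{d(x,z)+d(y,w),\ d(x,w)+d(y,z)}.
\]
\end{fact}

This is the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Villani} for two unit masses, since every transport plan is then a convex combination of the two matchings.

\begin{fact}[see {\cite[Chapter 5]{BL}}]\label{f:diff}
A Lipschitz map from a real interval into $\ell_1(\Gamma)$ is differentiable almost everywhere.
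\end{fact}

\section{Lipschitz-free spaces that embed into \texorpdfstring{$\ell_1(\Gamma)$}{l1(Gamma)}}

\subsection{Almost isometric embeddings}

We begin with the necessary conditions. Given $x,y,z,w\in M$, we name the three sums in \eqref{eq:4pc}:
\[
A=d(x,y)+d(z,w),\quad B=d(x,z)+d(y,w),\quad C=d(x,w)+d(y,z).
\]
The next lemma rests on the classical observation that vectors $u,v\in\ell_1$ with $\norm{u\pm v}=\norm u+\norm v$ have disjoint supports.

\begin{lemma}\label{lm:disjoint}
Let $(f_\gamma)$ be the coordinates of an $\varepsilon$-embedding $S$ of $\F M$. If $C\leq\min\set{A,B}$, then
\[
\sum_\gamma\min\set{\abs{f_\gamma(x)-f_\gamma(w)},\abs{f_\gamma(y)-f_\gamma(z)}}\leq\varepsilon C.
\]
\end{lemma}

\begin{proof}
Put $u=\delta(x)-\delta(w)$ and $v=\delta(y)-\delta(z)$. Then $\norm u+\norm v=C$, and $\norm{u\pm v}=C$ by Fact~\ref{f:KR}. Real numbers satisfy
\[
\min\set{\abs\alpha,\abs\beta}=\abs\alpha+\abs\beta-\tfrac12\abs{\alpha+\beta}-\tfrac12\abs{\alpha-\beta},
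\]
so the sum in the statement equals
\[
\norm{Su}+\norm{Sv}-\tfrac12\norm{S(u+v)}-\tfrac12\norm{S(u-v)}\leq(1+\varepsilon)C-C.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:necessary}
If $M$ is complete and $\F M$ has an $\varepsilon$-embedding for every $\varepsilon>0$, then $M$ is a negligible subset of an $\RR$-tree.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:4pc} fails for $x,y,z,w$. After exchanging $z$ and $w$ if needed, we have $A>B\geq C$. By the triangle inequality, every function $f\colon M\to\RR$ satisfies
\begin{multline*}
\abs{f(x)-f(y)}+\abs{f(z)-f(w)}\leq\abs{f(x)-f(z)}+\abs{f(y)-f(w)}\\
+2\min\set{\abs{f(x)-f(w)},\abs{f(y)-f(z)}}.
\end{multline*}
Summing over the coordinates of an $\varepsilon$-embedding and using Lemma~\ref{lm:disjoint}, we get $A\leq(1+\varepsilon)B+2\varepsilon C$. This is false for small $\varepsilon$, so $M$ lies in an $\RR$-tree.

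Negligibility follows from a standard differentiation argument. Suppose that $K=M\cap[0,x]$ has positive measure for some $x\in M$, and identify $[0,x]$ with a real interval. Take any $\varepsilon$-embedding $S$ and extend $S\circ\delta|_K$ to a Lipschitz map on $[0,x]$, affinely on each component of $[0,x]\setminus K$. All but countably many points of $K$ are limits of $K$ from both sides. By Fact~\ref{f:diff}, the extension is differentiable at one such point $t$. Choose $a_n<t<b_n$ in $K$ converging to $t$, and let
\[
\mu_n=\frac{\delta(b_n)-\delta(t)}{b_n-t}-\frac{\delta(t)-\delta(a_n)}{t-a_n}.
\]
Then $S\mu_n\to0$. But testing against $d(\cdot,t)-d(0,t)$ gives $\norm{\mu_n}\geq2$, a contradiction.
\end{proof}

The embeddings required by both main theorems are supplied by the following result, which is proved in Section~\ref{s:subdivisions}.

\begin{theorem}\label{th:construction}
Let $M$ be a complete negligible subset of an $\RR$-tree. Then $\F M$ has an $\varepsilon$-embedding for every $\varepsilon>0$. If $\cl{\Br(M)}$ is negligible too, then $\F M$ has a $0$-embedding.
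\end{theorem}

We can now deduce the first theorem of the introduction.

\begin{TA}
For a complete metric space $M$, these conditions are equivalent:
\begin{enumerate}[leftmargin=1cm,label={\upshape(\roman*)}]
\item for each $\varepsilon>0$, some $\ell_1(\Gamma)$ contains a $(1+\varepsilon)$-isomorphic copy of $\F M$,
\item $M$ is a negligible subset of an $\RR$-tree.
\end{enumerate}
When $M$ is separable, one may replace $\ell_1(\Gamma)$ by $\ell_1$ in {\upshape(i)}.
\end{TA}

\begin{proof}
The two implications are Proposition~\ref{pr:necessary} and Theorem~\ref{th:construction}. If $M$ is separable then so is $\F M$, and a separable subspace of $\ell_1(\Gamma)$ is supported on countably many coordinates.
\end{proof}

\subsection{Isometric embeddings}

This subsection is not needed for Theorem~\ref{th:almost}. As in \cite{APP}, the restriction on the branching points comes from a purely atomic measure on the line. There it is a second distributional derivative of the norm. Here we read it off the coordinates by means of Lemma~\ref{lm:disjoint}.

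\begin{TB}
For a complete metric space $M$, these conditions are equivalent:
\begin{enumerate}[leftmargin=1cm,label={\upshape(\roman*)}]
\item some $\ell_1(\Gamma)$ contains a linearly isometric copy of $\F M$,
\item $M$ lies in an $\RR$-tree, and both $M$ and $\cl{\Br(M)}$ are negligible.
\end{enumerate}
\end{TB}

\begin{proof}
Theorem~\ref{th:construction} gives (ii)$\Rightarrow$(i). Assume (i), and let $(f_\gamma)$ be the coordinates of a $0$-embedding. By Proposition~\ref{pr:necessary}, $M$ is a negligible subset of an $\RR$-tree. Fix $x\in M$ and define $p\colon T\to[0,h(x)]$ by $p(t)=h(x\wedge t)$. This map is continuous by \eqref{eq:meet}, and isometric on $[0,x]$. Since $p(y\wedge z)=\min\set{p(y),p(z)}$, it follows from \eqref{eq:br} that $p$ sends $\cl{\Br(M)}$ into $\cl{p(M)}$. So it suffices to show that $\cl{p(M)}$ is Lebesgue null.

Let $y,z\in M$ satisfy $p(y)<p(z)$. Then $y\wedge z=x\wedge y$, and \eqref{eq:meet} yields
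\[
d(0,y)+d(x,z)<d(0,z)+d(x,y)=d(0,x)+d(y,z).
\]
By Lemma~\ref{lm:disjoint} with $\varepsilon=0$, each $\gamma$ satisfies $f_\gamma(y)=0$ or $f_\gamma(z)=f_\gamma(x)$. For the countably many $\gamma$ with $f_\gamma(x)\neq0$, set
\[
c_\gamma=\inf\set{p(y):y\in M,\ f_\gamma(y)\neq0}.
\]
Thus $f_\gamma(z)=0$ when $p(z)<c_\gamma$, and $f_\gamma(z)=f_\gamma(x)$ when $p(z)>c_\gamma$.

As the embedding is isometric, \eqref{eq:meet} gives
\[
p(z)=\sum_\gamma\tfrac12\big(\abs{f_\gamma(x)}+\abs{f_\gamma(z)}-\abs{f_\gamma(x)-f_\gamma(z)}\big)\qquad\text{for }z\in M.
\]
The term of index $\gamma$ lies between $0$ and $\abs{f_\gamma(x)}$. It equals $0$ if $c_\gamma>p(z)$, and $\abs{f_\gamma(x)}$ if $c_\gamma<p(z)$. Hence the nondecreasing function $F(s)=\sum_{c_\gamma\leq s}\abs{f_\gamma(x)}$ and its left limits satisfy
\begin{equation}\label{eq:jumps}
F(s-)\leq s\leq F(s)\qquad\text{for all }s\in p(M).
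\end{equation}
Consider the open intervals $J_c=(F(c-),F(c))$, where $c$ runs over the distinct values of the $c_\gamma$. They are disjoint subsets of $[0,h(x)]$ of total length $\sum_\gamma\abs{f_\gamma(x)}=h(x)$. By \eqref{eq:jumps}, a point $s\in p(M)$ satisfies $s\leq F(c-)$ if $s<c$, and $s\geq F(c)$ if $s>c$. So $p(M)$ misses the open set $\bigcup_c(J_c\setminus\set c)$, which has full measure in $[0,h(x)]$.
\end{proof}

\section{Subdivisions of \texorpdfstring{$\RR$}{R}-trees}\label{s:subdivisions}

It remains to prove Theorem~\ref{th:construction}. Throughout this section, $M$ is a complete negligible subset of an $\RR$-tree and $T=\conv(M)$. We will cut $T$ along a set of the following kind.

\begin{definition}
Let $\varepsilon\geq0$. An \emph{$\varepsilon$-subdivision} is a set $D$ with $M\subset D\subset T$ such that
\begin{enumerate}[leftmargin=1cm,label={\upshape(\Roman*)}]
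\item\label{c:thin} $D\cap[0,x]$ is closed and negligible for every $x\in T$, and
\item\label{c:near} for all $x,y\in M$ there is $q\in D$ with $q\preccurlyeq x\wedge y$ and $d(q,x\wedge y)\leq\frac\varepsilon2\,d(x,y)$.
\end{enumerate}
\end{definition}

\subsection{Construction of subdivisions}

We round each height to a grid whose mesh is adapted to the distance to $M$.

\begin{lemma}\label{lm:rounding}
There is an $\varepsilon$-subdivision for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
For $t\in M$ put $r(t)=t$. For $t\in T\setminus M$, let $r(t)$ be the point of $[0,t]$ whose height is
\[
\frac{\lfloor n(t)\,h(t)\rfloor}{n(t)},\qquad\text{where}\quad n(t)=\left\lceil\frac1{\varepsilon\,d(t,M)}\right\rceil.
\]
Set $D=r(T)$. Then $M\subset D$, and every $t\in T$ satisfies
\begin{equation}\label{eq:rounding}
r(t)\preccurlyeq t\qquad\text{and}\qquad d(r(t),t)\leq\varepsilon\,d(t,M).
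\end{equation}
If $x,y\in M$, then $d(x\wedge y,M)\leq\frac12d(x,y)$ because $x\wedge y\in[x,y]$. So \ref{c:near} holds with $q=r(x\wedge y)$.

To check \ref{c:thin}, fix $x\in T$ and $\eta>0$. If $d(r(t),M)\geq\eta$, then $d(t,M)\geq\eta/(1+\varepsilon)$ by \eqref{eq:rounding}. The height of $r(t)$ is then a fraction with denominator at most $\lceil(1+\varepsilon)/(\varepsilon\eta)\rceil$, and only finitely many points of $[0,x]$ have such a height. Thus $D\cap[0,x]$ has only finitely many points at distance at least $\eta$ from $M$. As $\eta$ is arbitrary, $D\cap[0,x]$ is the union of the closed negligible set $M\cap[0,x]$ and a countable set whose accumulation points all lie in $M\cap[0,x]$. It is therefore closed and negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:construction}}

A \emph{gap} of a subdivision $D$ is a segment $[a,b]$ with $a\prec b$ and $D\cap[a,b]=\set{a,b}$. Two different gaps may share an initial piece, because $D$ need not contain the branching points. We still give them separate coordinates, and condition \ref{c:near} bounds the resulting error.

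\begin{lemma}\label{lm:gaps}
Let $\varepsilon\geq0$. If there is an $\varepsilon$-subdivision $D$, then $\F M$ has an $\varepsilon$-embedding.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of gaps of $D$. For $x\in D$, let $\Gamma_x$ be the set of gaps contained in $[0,x]$. By \ref{c:thin}, these gaps without their endpoints are the components of $[0,x]\setminus D$, and they cover almost all of $[0,x]$. A Lipschitz function on an interval is the integral of its derivative, so
\begin{equation}\label{eq:ftc}
f(x)=\sum_{[a,b]\in\Gamma_x}\big(f(b)-f(a)\big)\qquad\text{for all }f\in\Lip_0(T),\ x\in D.
\end{equation}
In particular, the lengths of the gaps in $\Gamma_x$ add up to $h(x)$. Denote the unit vectors of $\ell_1(\Gamma)$ by $e_{[a,b]}$, and define $\Phi\colon D\to\ell_1(\Gamma)$ by
\[
\Phi(x)=\sum_{[a,b]\in\Gamma_x}d(a,b)\,e_{[a,b]}.
\]

If $q\preccurlyeq x$ are in $D$, then $\Gamma_q\subset\Gamma_x$ and so $\norm{\Phi(x)-\Phi(q)}=h(x)-h(q)$. Given $x,y\in M$, take $q$ as in \ref{c:near}. The triangle inequality and \eqref{eq:meet} give
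\begin{align*}
\norm{\Phi(x)-\Phi(y)}&\leq h(x)+h(y)-2h(q)\\
&=d(x,y)+2d(q,x\wedge y)\leq(1+\varepsilon)\,d(x,y).
\end{align*}
Since $\Phi(0)=0$, Fact~\ref{f:ext} provides an operator $S\colon\F M\to\ell_1(\Gamma)$ with $S\circ\delta=\Phi|_M$ and $\norm S\leq1+\varepsilon$.

For the lower estimate, let $f\in\Lip_0(M)$ be $1$-Lipschitz and extend it to a $1$-Lipschitz function on $T$. Its slopes
\[
g_{[a,b]}=\frac{f(b)-f(a)}{d(a,b)},\qquad[a,b]\in\Gamma,
\]
form an element $g$ of the unit ball of $\ell_\infty(\Gamma)$. Formula \eqref{eq:ftc} says that $\duality{g,S\delta(x)}=f(x)$ for all $x\in M$. By linearity and continuity,
\[
\duality{f,\mu}=\duality{g,S\mu}\leq\norm{S\mu}\qquad\text{for all }\mu\in\F M.
\]
Taking the supremum over $f$, we obtain $\norm\mu\leq\norm{S\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:construction}]
For $\varepsilon>0$, combine Lemmas~\ref{lm:rounding} and~\ref{lm:gaps}. If $\cl{\Br(M)}$ is negligible, then $D=M\cup\cl{\Br(M)}$ is closed and negligible, and by \eqref{eq:br} it contains $x\wedge y$ for all $x,y\in M$. So $D$ is a $0$-subdivision, and Lemma~\ref{lm:gaps} applies again.
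\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} R. J. Aliaga, C. Petitjean and A. Proch\'azka, \emph{Embeddings of Lipschitz-free spaces into $\ell_1$}, J. Funct. Anal. \textbf{280} (2021), 108916; arXiv:1909.05285.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol. 1}, Colloquium Publications 48, Amer. Math. Soc., 2000.

\bibitem{CD} M. C\'uth and M. Doucha, \emph{Lipschitz-free spaces over ultrametric spaces}, Mediterr. J. Math. \textbf{13} (2016), 1893--1906.

\bibitem{CK} M. C\'uth and O. F. K. Kalenda, \emph{Lipschitz-free spaces over uniformly discrete metric spaces are $3$-Schur}, preprint (2026), arXiv:2604.01875.

\bibitem{DKP} A. Dalet, P. L. Kaufmann and A. Proch\'azka, \emph{Characterization of metric spaces whose free space is isometric to $\ell_1$}, Bull. Belg. Math. Soc. Simon Stevin \textbf{23} (2016), 391--400.

\bibitem{Evans} S. N. Evans, \emph{Probability and real trees}, Lecture Notes in Mathematics 1920, Springer, 2008.

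\bibitem{Godard} A. Godard, \emph{Tree metrics and their Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4311--4320.

\bibitem{Kerr} A. Kerr, \emph{Tree approximation in quasi-trees}, arXiv:2012.10741.

\bibitem{Villani} C. Villani, \emph{Topics in optimal transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
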